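# Value Iteration in Time Polylogarithmic in the Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Value iteration solves a Markov decision process (MDP) with horizon $H$ in $H$ steps, and reproducing its exact outcome is EXPTIME-complete. We show that, for any fixed number of states and actions, almost all of these steps can be skipped. The optimal values and a policy can be computed to within $\varepsilon$ in time polynomial in $\log H$, $\log(1/\varepsilon)$ and the bit length of the probabilities, rewards and discount factor. No contraction, mixing or aperiodicity is assumed. The algorithm rests on a structure theorem: some $\varepsilon$-optimal policy consists of polynomially many periodic blocks. We also obtain a polynomial-time algorithm for computing any number of bits of the time-bounded reachability probability in continuous-time MDPs of fixed size.

## 1 Introduction

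A Markov decision process models a controller acting in a random environment [2]. In each of finitely many states, the controller picks an action, receives a reward and moves to a random successor. Given a horizon $H$, the task is to maximize the expected reward of the first $H$ steps, possibly discounted by a factor $\gamma\in(0,1]$.

**Value iteration.** The standard method is Bellman's *value iteration* (VI). Starting from a vector $v_0$ of terminal rewards, it computes

$$v_n(s)=\max_{a}\Big\{r(s,a)+\gamma\sum_{s'}P(s,a)(s')\,v_{n-1}(s')\Big\}\qquad(1)$$

for $n=1,\dots,H$. When $H$ is written in binary, this takes exponentially many steps, however small the MDP is.

**Finite-horizon MDPs.** Papadimitriou and Tsitsiklis [3] asked whether this cost is necessary. Tseng [4] gave algorithms whose dependence on the horizon is logarithmic. They need a contraction, and their running time grows with the inverse of a gap such as $1-\gamma$. That inverse can be exponential in the input length even with two states.

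Balaji, Kiefer, Novotný, Pérez and Shirmohammadi [1] proved that deciding whether a first action is exactly optimal is EXPTIME-complete. Their reduction compares values that agree in exponentially many bits. It therefore leaves open the question for numerical computation: can VI be fast-forwarded to a requested number of digits?

### Our Results

We answer this question positively for every fixed number of states and actions (Theorem 1). The running time is polynomial in the length of the input and the number of digits, and the numerical data are arbitrary. The result extends to continuous time (Corollary 2). Some restriction on the size is needed, since with unboundedly many states even five bits are NP-hard to compute (Proposition 3).

### Challenges

**No contraction.** Probabilities given in binary create several time scales, some exponentially long. The whole horizon may lie in the transient phase of the process.

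**Switching.** A fixed policy can be evaluated by repeated squaring, so the difficulty is to bound how often the policy must change. Actions may stay nearly tied for a very long time, and each change perturbs the values that determine the next one.

**Periodicity.** Optimal actions may alternate forever. Moreover, one oscillation can drive a much weaker one with a longer period. At high precision the weaker oscillation matters too.

### Our Techniques

We group the steps of VI into *words* of constant length. The algorithm alternates ordinary steps with *jumps*, which repeat a word while it remains nearly optimal. The central statement is Proposition 5. It says that if the same set of words keeps recurring within one range of time scales, then these words become tied for the rest of the horizon. An induction over the number of words and the time scales then bounds the running time.

The proof of Proposition 5 has three ingredients.

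1. Convexity of (1) makes the values almost convex in time, up to a periodic term (Lemma 7).
2. A dimension argument shows that sufficiently long words absorb all periodic terms, including very weak ones (Lemma 8).
3. Consequently, recurring words must have almost the same velocity. As in Rolle's theorem, repeated agreement of velocities forces agreement of higher derivatives, and the Cayley–Hamilton theorem ends this process.

### Significance

Theorem 1 removes the stability assumptions from Tseng's approach for MDPs of fixed size. It also describes the shape of near-optimal finite-horizon policies: the number of changes between periodic regimes is only polylogarithmic in $H/\varepsilon$. The degree of our polynomial grows extremely fast with the size of the MDP, so we make no claim of practical efficiency.

### Further Related Work

Fast variants of VI such as [5] take time polynomial in $H$. In continuous time, the methods of Fearnley, Rabe, Schewe and Zhang [6] take time proportional to a small power of $1/\varepsilon$. Buchholz and Schulz [7] extend time steps adaptively, much as our jumps do, but without a polylogarithmic guarantee. Chatterjee and Ibsen-Jensen [8] bound the memory of finite-horizon policies and show that periods grow with the number of states.

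For a single MDP, Schweitzer and Federgruen [9] proved that VI approaches a linear plus periodic sequence at a geometric rate, with constants that depend on the data. Akian and Gaubert [10] determined the exact periods of convex monotone maps. Lemma 11 is a robust counterpart of their result and also uses invariant measures. Semiconvexity of value functions is a standard tool in control theory. Bounding switches through successive derivatives is in the spirit of Sussmann [11], and the resolvent bound behind Lemma 6 is of the kind studied by Davies and Simon [12].

## 2 Markov Decision Processes and Finite-Horizon Problems

An MDP $\mathcal M=(S,\mathit{Act},P,r,\gamma)$ has finite sets of states and actions, rational transition distributions $P(s,a)$, rational rewards $r(s,a)$ and a rational discount factor. The terminal vector $v_0$ is rational too. The choice $v_0=0$ gives the reward problem of [1]. With $r=0$ and $\gamma=1$, the indicator of a target gives synchronized reachability, and making the target absorbing gives reachability.

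A *decision rule* is a map $S\to\mathit{Act}$. A Markov policy is a sequence of decision rules.

**Theorem 1.** *Fix $|S|$ and $|\mathit{Act}|$. There is a polynomial-time algorithm that takes $\mathcal M$, $v_0$ and $H$ in binary and $p$ in unary, and outputs*

- *a vector within $2^{-p}$ of $v_H$, and*
- *a Markov policy whose value is within $2^{-p}$ of $v_H$ in every state.*

*The policy is given as polynomially many blocks. Each block repeats a sequence of decision rules whose length is bounded in terms of $|S|$ alone.*

**Corollary 2.** *For continuous-time MDPs with a fixed number of states and actions, the optimal time-bounded reachability probability can be computed to $p$ bits in polynomial time. The rates and the time bound are given in binary.*

*Proof.* The value solves $v'=\max_a Q_av$, where the $Q_a$ are the rate matrices with the target made absorbing [13]. Let $\lambda$ bound the exit rates and let $T$ be the time bound. For $H\ge\lambda T$, an Euler step of length $T/H$ is a step of (1) for an MDP of the same size. Its local error is $O((\lambda T/H)^2)$. These steps are nonexpansive, so the total error is $O((\lambda T)^2/H)$. Hence an $H$ with polynomially many bits suffices. ∎

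**Proposition 3.** *If the number of states is unbounded, computing $v_H$ to within $2^{-5}$ is NP-hard, even with three actions.*

*Proof.* We use the prime-cycle encoding of Stockmeyer and Meyer [14]. Given a 3-CNF formula, assign distinct small primes $p_i$ to its variables. An integer $u$ makes variable $i$ true if $p_i\mid u$.

The controller waits as long as it likes and then moves to a uniformly random clause. There it picks a literal, and enters position $0$ of a cycle of length $p_i$ belonging to that literal. Positions that make the literal true have terminal reward $1$, and all other rewards are $0$. For $H=1+\prod_ip_i$, the value is the largest fraction of clauses that can be satisfied. Distinguishing $1$ from at most $0.9$ is NP-hard [15]. ∎

## 3 Runs and the Fast-Forward Algorithm

**Conventions.** By adding an absorbing state of value $0$, we assume that $\gamma=1$ and that there are $d\ge2$ states. Norms are sup norms, and inequalities between vectors hold coordinatewise. The symbols $C$, $c$ and $O(\cdot)$ denote constants that depend only on $d$ and $|\mathit{Act}|$.

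Let $b$ be the input length plus a large constant, and put $B=2^b$. Then $H$, $2^p$ and the absolute values of all rewards are at most $B$. All policy values have norm at most $2B^2$. A *polynomial* means a polynomial in $b$ with value at least $1$. We choose only finitely many of them, so we may assume that each is at most $B$.

**Words and runs.** Let $F$ be the map $v_{n-1}\mapsto v_n$, and put

$$m=(3^d)!,\qquad q=m^d,\qquad G=F^q .$$

A *word* $\sigma$ is a sequence of $q$ decision rules. It defines an affine map $G_\sigma(x)=r_\sigma+P_\sigma x$ with $P_\sigma$ stochastic. We have $G(x)=\max_\sigma G_\sigma(x)$, and one word attains this maximum in all coordinates. All these maps are monotone and nonexpansive. The number $\kappa$ of words is a constant.

We perform the first $H\bmod q$ steps exactly and call the result $x_0$. A *run* is a sequence of *moves* $x_{t+1}=G_{\sigma_t}(x_t)$. It reaches the horizon after $\lfloor H/q\rfloor$ moves. Each $x_t$ is the exact value of the policy built so far. A *block* is a maximal stretch of moves with the same word.

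Move $t$ is *$\theta$-greedy* if $G(x_t)\le x_{t+1}+\theta$. If all moves are $\theta$-greedy, the final vector is within $B\theta$ of $v_H$.

### 3.1 Jumps and Ties

**Lemma 4 (jumps).** *Let $\theta=B^{-g}$ for a constant $g$. Suppose we are given a word $\sigma$ and the current vector up to error $\theta/100$. In polynomial time we can find $k\ge0$ such that repeating $\sigma$ for $k$ moves is $\theta$-greedy, and either reaches the horizon or ends at a vector where $\sigma$ is not $\theta/2$-greedy.*

The proof is in Appendix B. Call $(\tau,\tau')$, with $1/2\le\tau\le\tau'\le\infty$ and $\tau$ finite, a *gap* if no $P_\sigma$ has an eigenvalue $\lambda$ with $1/\tau'<|1-\lambda|<1/\tau$.

**Proposition 5 (ties).** *There is a constant $C_0$ with the following property. For all polynomials $N,Q$ and every constant $g\ge1$, there are polynomials $R,Q'$ such that the following holds with $\theta=B^{-g}$.*

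*Let $(\tau,\tau')$ be a gap and $\Sigma$ a set of words. Consider a $\theta$-greedy part of a run that has at most $\tau'/Q'$ moves and is divided into $R$ consecutive rounds. Suppose that every round*

- *uses exactly the words of $\Sigma$,*
- *has at most $N$ blocks, and*
- *has at least $\tau/Q$ moves.*

*Then at the end of this part, and after any continuation by words of $\Sigma$ within the horizon, the current vector $x$ satisfies*
$$\|G_\sigma(x)-G_{\sigma'}(x)\|\le\theta B^{C_0}\qquad(\sigma,\sigma'\in\Sigma).$$

We prove this in Section 4. First we derive the main theorem from it.

### 3.2 From Ties to the Main Theorem

Put $j^*=d\kappa$ and $\ell^*=\kappa(j^*+1)$. Define tolerances by $\theta_{\ell^*}=B^{-3}$ and $\theta_{\ell}=\theta_{\ell+1}B^{-C_0-1}$. The algorithm calls $\mathrm{Run}_{\ell^*}$ and stops as soon as the horizon is reached.

- $\mathrm{Run}_0$ makes one $\theta_0$-greedy move.
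- $\mathrm{Run}_{\ell+1}$ calls $\mathrm{Run}_\ell$ a polynomial number $R_\ell$ of times. It then jumps with the last word used, at tolerance $\theta_{\ell+1}$. Finally it calls $\mathrm{Run}_0$.

*Proof of Theorem 1.* A call of $\mathrm{Run}_\ell$ is $\theta_\ell$-greedy and has at most a polynomial number $N_\ell$ of blocks. We update the current vector by repeated squaring with rounding. Rounding errors from different updates only add up, so polynomial precision keeps the total below $\theta_0/100$. The algorithm thus runs in polynomial time. It remains to choose the $R_\ell$ so that it reaches the horizon.

List the numbers $1/|1-\lambda|$, over all eigenvalues $\lambda\ne1$ of all $P_\sigma$. Pad the list with copies of $1/2$ to obtain
$$1/2=\tau_0\le\dots\le\tau_{j^*}<\tau_{j^*+1}=\infty .$$
Each pair $(\tau_j,\tau_{j+1})$ is a gap. Write $\ell=(k-1)(j^*+1)+j$ with $0\le j\le j^*$. We prove by induction that there is a polynomial $Q_\ell$ for which the following holds.

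> A call of $\mathrm{Run}_\ell$ that does not reach the horizon uses at least $k$ words. If it uses exactly $k$, it makes at least $\tau_j/Q_\ell$ moves.

This is clear for $\ell=0$. For the step, let Proposition 5, applied to $N_\ell$, $Q_\ell$ and $\theta_\ell$, supply $R_\ell$ and $Q'$. Consider a call of $\mathrm{Run}_{\ell+1}$ that does not reach the horizon and uses a set $\Sigma$ of exactly $k$ words. By induction, each of its first $R_\ell$ subcalls uses all of $\Sigma$ and makes at least $\tau_j/Q_\ell$ moves.

Suppose that these subcalls make at most $\tau_{j+1}/Q'$ moves in total. By Proposition 5, the words of $\Sigma$ agree to within $\theta_{\ell+1}/B$ at the end of the jump. The word of the jump is not $\theta_{\ell+1}/2$-greedy there, so no word of $\Sigma$ is $\theta_0$-greedy. The last move therefore uses a word outside $\Sigma$, a contradiction.

So the call makes more than $\tau_{j+1}/Q'$ moves. If $j<j^*$, this is the required statement. If $j=j^*$, it is impossible, so the call uses at least $k+1$ words. It also makes at least $1\ge\tau_0$ moves, as required.

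For $\ell=\ell^*$ we have $k=\kappa+1$, so the horizon is reached. The resulting policy is within $B^{-2}$ of optimal. ∎

## 4 Main Estimates

Throughout this section we assume the hypotheses of Proposition 5. We choose $Q'$ last, and in particular $\tau'\ge4\tau$. For an interval $K$ of moves, $|K|$ denotes its length.

### 4.1 Slow Derivatives

**Lemma 6.** *Let $\Pi_\sigma$ be the spectral projection of $P_\sigma$ for the eigenvalues with $|1-\lambda|\le1/\tau'$. Put $L_\sigma=(P_\sigma-\mathrm{Id})\Pi_\sigma$. Then $\|\Pi_\sigma\|\le C$, $\|L_\sigma\|\le C/\tau'$, and*
$$\|y\|\le C\tau\,\|(P_\sigma-\mathrm{Id})y\|\qquad(y\in\ker\Pi_\sigma).$$

The proof is in Appendix A. Let $\eta=C/\tau'$ be this bound on $\|L_\sigma\|$. By the choice of $Q'$, we can make $|K|\eta$ smaller than any prescribed inverse polynomial, for all intervals $K$ in the $R$ rounds.

For $\sigma\in\Sigma$ and $j\ge1$, define
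$$w_t=x_{t+1}-x_t,\qquad c^j_\sigma(t)=L_\sigma^{j-1}\Pi_\sigma\big(G_\sigma(x_t)-x_t\big),\qquad f^\sigma_t=w_t-c^1_\sigma(t).$$
The vector $c^j_\sigma(t)$ is the slow part of the $j$-th difference that we would see by repeating $\sigma$ from $x_t$. Write $f_t=f_t^{\sigma_t}=(\mathrm{Id}-\Pi_{\sigma_t})w_t$.

Let $V_j(t)$ list the differences $c^j_\sigma(t)-c^j_{\sigma'}(t)$ over all $\sigma,\sigma'\in\Sigma$. The *amplitude* is
$$A(t)=\|f_t\|+\|V_1(t)\|.$$
It bounds every $\|f^\sigma_t\|$ and is $O(B^2)$.

Since $c^1_\sigma(t+1)-c^1_\sigma(t)=L_\sigma w_t$, we have

$$c^j_\sigma(t+1)=c^j_\sigma(t)+c^{j+1}_\sigma(t)+L^j_\sigma f^\sigma_t=P_\sigma c^j_\sigma(t)+L^j_\sigma f^\sigma_t,\qquad(2)$$

$$P_\sigma w_t-c^1_\sigma(t+1)=(P_\sigma-L_\sigma)f^\sigma_t,\qquad(3)$$

$$\|V_j(t+1)-V_j(t)-V_{j+1}(t)\|\le2\eta^jA(t).\qquad(4)$$

Within a block, $f_{t+1}=P_{\sigma_t}f_t$. When the word changes, greediness gives
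$$P_{\sigma_t}w_t-\theta\le w_{t+1}\le P_{\sigma_{t+1}}w_t+\theta .$$
If $\|V_1\|\le\alpha$ at both times, (3) then yields $\|f_{t+1}\|\le(1+\eta)(\|f_t\|+\alpha)+\theta$. Hence, on an interval $K$ that starts at $t_0$ and has at most $N'$ blocks,

$$\sup_K\|f\|\le2\Big(\|f_{t_0}\|+N'\big(\sup_K\|V_1\|+\theta\big)\Big).\qquad(5)$$

### 4.2 Convexity and Periodicity

The next two lemmas are where we use that $F$ is a maximum of affine maps. They are proved in Appendices C and D.

**Lemma 7 (almost convexity).** *For each $\delta\in(0,1/2)$ there is an integer $T\le\delta^{-C}$ with the following property. Let $e_{-T},\dots,e_m\in\mathbb R^d$ satisfy $\|e_{j+1}-e_j\|\le1$. Suppose that for each $-T\le k<0$ there are a stochastic matrix $P_k$ and a vector $\beta_k$ such that*
$$g_k(j):=e_{j+1}-e_{k+1}-P_k(e_j-e_k)-(j-k)\beta_k\ge-T^{-2}\qquad(-T\le j<m).$$
*Then $e_m-2e_0+e_{-m}\ge-\delta$.*

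**Lemma 8 (no hidden periods).** *Let $u_a\colon\mathbb R\to\mathbb R^d$, for $a\in\mathbb Z_m$, be polynomial curves of degree at most $n\ge1$. Let $I$ be an interval of length at least $Cn^3$. Suppose that*
$$\|G(u_t(t))-u_{t+1}(t+1)\|\le\varepsilon$$
*for all integers $t,t+1\in I$. Then on some subinterval of length $1$ we have $\|u_a-u_0\|=O(\varepsilon)$ for all $a$.*

Together they give the following lemma, proved in Appendix E.

**Lemma 9 (a quiet move).** *For every polynomial $Q_1$ there are polynomials $R_1,Q_2$ with the following property. Let $K$ consist of $R_1$ consecutive rounds, and suppose that $A\le\bar A$ on $K$, where $\bar A>0$. If*
$$\theta/\bar A,\qquad|K|\eta,\qquad|K|\sup_K\|V_2\|/\bar A$$
*are all at most $1/Q_2$, then $A(t)\le\bar A/Q_1$ for some $t\in K$.*

### 4.3 From Quiet Moves to Ties

*Proof of Proposition 5.* Call an interval *long* if it consists of at least $2d+1$ whole rounds.

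**Step 1: small amplitude gives a tie.** Suppose that $A\le\theta B$ on a long interval $K$ starting at $t_0$. For $\sigma\in\Sigma$, the vector $G_\sigma(x_t)-x_{t+1}$ vanishes at some $t\in K$. By (3), its increments are
$$P_\sigma w_t-w_{t+1}=(P_\sigma-L_\sigma)f^\sigma_t-f^\sigma_{t+1}=O(\theta B).$$
So it is $O(\theta B^2)$ throughout $K$. Thus the trajectories $y^\sigma_k=G_\sigma^k(x_{t_0})$, for $\sigma\in\Sigma$, agree to within $O(\theta B^2)$ for $k\le2d$.

The difference of two such trajectories satisfies a linear recurrence of order $2d+1$ whose roots lie in the closed unit disc. Removing one linear factor at a time bounds it by $O(\theta B^2(k+1)^{2d})$ for all $k$.

Hence, for $k\le B$, every word of $\Sigma$ maps $y_k^\sigma$ to within $O(\theta B^{2d+2})$ of $y^\sigma_{k+1}$. By nonexpansiveness, any run from $x_{t_0}$ that uses words of $\Sigma$ stays within $O(\theta B^{2d+3})$ of $y^\sigma$. The conclusion follows with $C_0=2d+4$.

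We now assume that

$$\sup_KA>\theta B\quad\text{for every long interval }K,\qquad(6)$$

and derive a contradiction. Say that a long interval $K$ has *order $j$ with constant $Q^*$* if, for $\Gamma=\sup_K\|V_{j+1}\|$,
$$\sup_KA\le Q^*|K|^j\,\Gamma,\qquad\sup_K\|V_i\|\le Q^*|K|^{j+1-i}\,\Gamma\quad(1\le i\le j).$$
We show for $j=1,\dots,2d$ that some polynomial number of consecutive rounds always contains an interval of order $j$ with a polynomial constant.

**Step 2: order one.** Let $R_1$ be given by Lemma 9 for $Q_1=16$. Call $R_1$ consecutive rounds a *stage*. A stage has at most $N_1=R_1N$ blocks. Let $R_1'$ be given by Lemma 9 for $Q_1=64N_1$.

Take polynomially many stages and delete them one at a time from the front. By (6), the supremum of $A$ over the remainder can halve only $O(gb)$ times while the remainder is long. So we obtain a long interval $K$ of at least $R_1'$ rounds such that, with $\bar A=\sup_KA$, we have $A\ge\bar A/2$ somewhere after the first stage of $K$.

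Suppose that $|K|\sup_K\|V_2\|<\bar A/Q^*$ for a large polynomial $Q^*$. Then Lemma 9 applies inside $K$ with both choices of $Q_1$.

- The second choice gives a move with $\|V_1\|\le\bar A/(64N_1)$. By (4), $\|V_1\|\le\bar A/(32N_1)$ on all of $K$.
- The first choice gives a move with $\|f\|\le\bar A/16$ in every stage.

By (5), applied over two stages, $\|f\|\le\bar A/4+4N_1\theta$ everywhere after the first stage. As $\theta<\bar A/B$, this gives $A<\bar A/2$ there, a contradiction. So $K$ has order one.

**Step 3: raising the order.** Take $M$ consecutive stretches of rounds, each containing an interval $K_i$ of order $j$ with constant $Q^*$. Let $K$ be the smallest interval containing all the $K_i$, and put
$$\Lambda=|K|,\qquad\bar A=\sup_KA,\qquad\Gamma=\sup_K\|V_{j+1}\|.$$
The bounds for $K_1$ hold at the first move of $K$. Summing (4) and using downward induction on $i$ gives
$$\sup_K\|V_i\|=O\big(Q^*\Lambda^{j+1-i}\Gamma+\Lambda\eta^i\bar A\big)\qquad(i\le j).$$
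Let $N'$ be a polynomial bound on the number of blocks of $K$. Then (5) gives
$$\bar A=O\big(N'(Q^*\Lambda^j\Gamma+\Lambda\eta\bar A+\theta)\big).$$
The last two terms can be absorbed, by the choice of $Q'$ and by (6). Therefore $\Gamma>0$ and

$$\bar A=O(N'Q^*\Lambda^j\Gamma),\qquad\sup_K\|V_i\|=O(Q^*\Lambda^{j+1-i}\Gamma)\quad(i\le j).\qquad(7)$$

If $\Gamma\le8\Lambda\sup_K\|V_{j+2}\|$, then (7) shows that $K$ has order $j+1$.

Otherwise, (4) and (7) show that $V_{j+1}$ varies by at most $\Gamma/4$ on $K$. So one of its coordinates has constant sign and modulus at least $3\Gamma/4$. By (4) and (7) again, the corresponding coordinate $y$ of $V_j$ moves in one direction by at least $\Gamma/2$ per move. Thus there is a real $t^*$ such that $|y(t)|\ge\Gamma|t-t^*|/2$ on $K$.

On $K_i$ we have $|y|\le Q^*|K_i|\Gamma$. So all of $K_i$ lies within distance $2Q^*|K_i|$ of $t^*$. Each dyadic range of distances from $t^*$ meets only $O(Q^*)$ disjoint intervals with this property. Hence $M=O(Q^*b)$, and choosing a larger $M$ excludes this case.

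**Step 4: order $2d$ is impossible.** Apply the Cayley–Hamilton theorem to $L_\sigma\oplus L_{\sigma'}$, whose eigenvalues have modulus at most $\eta$. This gives
$$\|V_{2d+1}\|\le C\sum_{i=1}^{2d}\eta^{2d+1-i}\|V_i\|.$$
On an interval $K$ of order $2d$, it follows that $\Gamma=O(Q^*|K|\eta\,\Gamma)$, and so $\Gamma\le\Gamma/2$ by the choice of $Q'$. Then $\Gamma=0$ and $A=0$ on $K$, contradicting (6). We take $R$ to be the number of rounds needed for order $2d$. ∎

## 5 Conclusion

For MDPs with a fixed number of states and actions, the following can be computed to $p$ bits in polynomial time:

- the finite-horizon reward value, together with a $2^{-p}$-optimal policy;
- the finite-horizon reachability and synchronized-reachability probabilities;
- the time-bounded reachability probability in continuous time.

Two questions remain open. Our induction runs over words, so it does not cover a fixed number of states with unboundedly many actions. Lemmas 7 and 8 rely on convexity, so the proof does not cover two-player stochastic games.

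# Technical Appendix

## A Proof of Lemma 6 and a Bound on Matrix Powers

*Proof of Lemma 6.* Let $P=P_\sigma$ have eigenvalues $\lambda_i$. Write
$$X(u)=\big((1+u)\mathrm{Id}-P\big)^{-1}=\frac{Y(u)}{\prod_i(u+1-\lambda_i)},$$
where $Y$ is a matrix polynomial of degree less than $d$. For real $u>0$ we have $\|X(u)\|\le1/u$. Lagrange interpolation at $d$ equally spaced points of $[\rho,2\rho]$ therefore gives
$$\|Y(u)\|\le\frac C\rho\prod_i\big(\rho+|1-\lambda_i|\big)\qquad(u\in\mathbb C,\ |u|=\rho).$$
If $2/\tau'\le\rho\le1/(2\tau)$, then $|u+1-\lambda_i|\ge(\rho+|1-\lambda_i|)/3$ on this circle. So $\|X(u)\|\le C/\rho$ there.

Integrate $X(u)$, $uX(u)$ and $-X(u)/u$ over the circle and divide by $2\pi i$. The results are $\Pi_\sigma$, $L_\sigma$, and the inverse of $P-\mathrm{Id}$ on $\ker\Pi_\sigma$. Taking $\rho$ at the two ends of its range proves the bounds. If $\tau'=\infty$, let $\rho\to0$ for the bound on $L_\sigma$. ∎

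**Lemma 10.** *If $P$ is a stochastic $d\times d$ matrix and $W=P^m$, then*
$$\|(W-\mathrm{Id})^nW^k\|\le Ck^d(Cn/k)^n\qquad(n,k\ge1).$$

*Proof.* Every eigenvalue of a stochastic $d\times d$ matrix satisfies $|\mathrm{Im}\,\lambda|\le\cot(\pi/d)(1-\mathrm{Re}\,\lambda)$ [16]. Its eigenvalues of modulus $1$ are roots of unity of order at most $d$. So the possible eigenvalues of $W$ form a compact set that meets the unit circle only at $1$, and approaches $1$ within a sector. Consequently they satisfy $|\lambda|\le1-c|1-\lambda|$.

Apply Cauchy's formula on the boundary of the union of the discs of radius $1/k$ around the eigenvalues of $W$. On this boundary the resolvent is $O(k^d)$ by Cramer's rule. Also $|z|\le1-c|1-z|+2/k$, and hence
$$|1-z|^n|z|^k\le e^2|1-z|^ne^{-ck|1-z|}\le e^2(Cn/k)^n.\qquad∎$$

## B Proof of Lemma 4

Let $y_k=G_\sigma^k(x)$ and $W=P_\sigma^m$. Fix $0\le a<m$ and $k\ge1$, and put $u_i=y_{a+m(k+i)}$. The forward differences of this sequence are
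$$\Delta^{n+1}u_i=W^i(W-\mathrm{Id})^nW^k(y_{a+m}-y_a).$$
By Lemma 10, Newton's polynomial $\sum_{j\le n}\binom ij\Delta^ju_0$ approximates $u_i$ with error at most
$$\binom i{n+1}\,Ck^d(Cn/k)^n\,O(B^2)\le B^C(Ci/k)^n .$$
For $i\le ck$ and a suitable $n=O(gb)$, this is less than $\theta/100$.

Thus, apart from the first $m$ terms, $O(b)$ polynomials describe the trajectory up to the horizon. Their coefficients can be computed to the required precision by repeated squaring.

Substitute these polynomials into the constantly many affine functions $y\mapsto(G_{\sigma'}(y)-G_\sigma(y))(s)$. Using real root isolation, find the first move at which one of the approximate values exceeds $3\theta/4$. Stop just before that move, or at the horizon if there is none. The total error in these values is less than $\theta/4$, which gives both guarantees. ∎

## C Proof of Lemma 7

Put $n=\lceil(C/\delta)^{2d+4}\rceil$, $U=n^3$ and $T=10U^4$. Write $z_k(i)=e_{k+i}-2e_k+e_{k-i}$, so that $\|z_k(i)\|\le2i$. Then

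$$z_{k+1}(i)-P_kz_k(i)=g_k(k+i)+g_k(k-i).\qquad(8)$$

Fix a state $s_0$. Let $\mu_0$ be its Dirac distribution, and put $\mu_k=\mu_{k+1}P_k$ for $k<0$. By (8),
$$z_0(m)(s_0)\ge\mu_kz_k(m)-2/T\qquad(-T+m\le k\le0).$$
So it suffices to find such a $k$ with $\mu_k|z_k(m)|\le\delta/2$. Here $|\cdot|$ is taken coordinatewise.

**An interval on which $g$ is small.** Multiply (8) by $\mu_{k+1}$, and sum over $1\le i\le U$ and $-T+U\le k<-U$. The left side telescopes to at most $4U^2$. Since $g\ge-T^{-2}$ and $g_k(k)=0$, we obtain
$$\sum_k\sum_{|i|\le U}\mu_{k+1}|g_k(k+i)|\le5U^2 .$$
The range of $k$ contains at least $5U^3$ disjoint intervals of $U$ indices. One of them, say $I$, therefore satisfies
$$\mu_{k+1}|g_k(j)|\le1/U\qquad(j,k\in I).$$

**Averaging.** Let $\bar\mu$ be the average of $\mu_{k+1}$ over $k\in I$. Choose a stochastic matrix $\bar P$ such that $\bar\mu(s)\bar P(s,\cdot)$ is the average of $\mu_{k+1}(s)P_k(s,\cdot)$. Then $\|\bar\mu\bar P-\bar\mu\|_1\le2/U$.

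Put $\zeta_j=e_{j+2}-2e_{j+1}+e_j$, so that $\|\zeta_j\|\le2$. The second difference of $g_k(j)$ in $j$ is $\zeta_{j+1}-P_k\zeta_j$. Hence $\bar\mu|\zeta_{j+1}-\bar P\zeta_j|\le4/U$ whenever $j,j+2\in I$. Iterating, and using $\|\bar\mu\bar P^l-\bar\mu\|_1\le2l/U$, gives
$$\bar\mu\,|\zeta_{j+i}-\bar P^i\zeta_j|=O(i^2/U)\qquad(j,\ j+i+1\in I).$$
For $i=O(n)$ this is $O(1/n)$.

Let $\nabla$ be the forward difference with lag $m$, and put $W=\bar P^m$. Lemma 10 gives $\|(W-\mathrm{Id})^{d+1}W^n\|=O(1/n)$. Therefore $\bar\mu|\nabla^{d+1}\zeta_j|=O(1/n)$ for all $j\in I$ not within $O(n)$ of its ends. Since $\nabla^2e_j$ is a fixed linear combination of nearby vectors $\zeta$, also
$$\bar\mu\,|\nabla^{d+3}e_j|=O(1/n)$$
for these $j$.

**Conclusion.** We use the discrete Landau–Kolmogorov inequality. It states that a bounded sequence whose $D$-th differences are at most $\varepsilon\le1$ has first differences $O(\varepsilon^{1/D})$, provided it has at least $C\varepsilon^{-1/D}$ terms. It follows from Newton's formula on a window of that length.

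If $\bar\mu(s)\ge n^{-1/2}$, then $\nabla^{d+3}e_j(s)=O(n^{-1/2})$, while $|\nabla e_j(s)|\le m$. Thus $\nabla^2e_j(s)=O(n^{-1/(2d+4)})$ away from the ends of $I$. The remaining states have total $\bar\mu$-weight at most $dn^{-1/2}$, and the ends of $I$ make up an $O(n/U)$ fraction of it.

As $z_j(m)=\nabla^2e_{j-m}$, the average of $\mu_{k+1}|z_{k+1}(m)|$ over $k\in I$ is $O(n^{-1/(2d+4)})$. This is at most $\delta/2$ by the choice of $n$. ∎

## D Proof of Lemma 8

We use the following result of Lemmens and Scheutzow [17]. If $X\subseteq\mathbb R^d$ and a map $X\to X$ is nonexpansive in the sup norm, then each of its periodic points has minimal period at most $\max_k2^k\binom dk$. This is at most $3^d$, so the period divides $m$.

**Lemma 11.** *There is a constant $\delta_0>0$ with the following property. For $i\in\mathbb Z_{qm}$, let $Y_i\in\mathbb R^d$ and let $P_i$ be stochastic. Put $\rho(h)=\max_i\|Y_{i+h}-Y_i\|$. If $\varepsilon\ge0$ and*

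$$Y_{i+1+h}-Y_{i+1}\ge P_i(Y_{i+h}-Y_i)-\delta_0\rho(h)-\varepsilon\qquad\text{for all }i,h,\qquad(9)$$

*then $\rho(q)\le\varepsilon/\delta_0$.*

*Proof.* Otherwise there is a sequence of counterexamples with $\delta_0\to0$, $\rho(q)>0$ and $\varepsilon/\rho(q)\to0$. Put $h_l=m^l$. For $0\le l\le d$ we have $\rho(h_l)\ge\rho(q)/q$. Pass to a subsequence along which the $P_i$ converge and the limits
$$D^l_i=\lim\,(Y_{i+h_l}-Y_i)/\rho(h_l)$$
exist. Then $D^l$ is not identically zero, and $D^l_{i+1}\ge P_iD^l_i$.

Applying (9) to $(i,h)$ and to $(i+h,-h)$ gives
$$\|Y_{i+1+h}-Y_{i+1}\|\le\|Y_{i+h}-Y_i\|+\delta_0\rho(h)+\varepsilon .$$
Take $h=kh_l$, go around the cycle, and pass to the limit. This shows that $\|\sum_{a<k}D^l_{i+ah_l}\|$ does not depend on $i$. So these partial sums, indexed by $k$, form a periodic orbit of an isometry of a finite set. Its period divides $m$, and hence

$$\sum_{a<m}D^l_{i+ah_l}=0,\qquad D^l_{i+h_{l+1}}=D^l_i .\qquad(10)$$

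Call a family of distributions $(\mu_i)_{i\in\mathbb Z_{qm}}$ *invariant* if $\mu_i=\mu_{i+1}P_i$ for all $i$. For an invariant family, $\mu_iD^l_i$ is nondecreasing around the cycle, so it is constant in $i$.

For the same reason, the least coordinate of $D_i^l$ is constant in $i$. It is negative by (10). The matrix $P_i$ sends each minimizing state for $i+1$ to minimizing states for $i$. So some invariant family $\mu^l$ is supported on the minimizing states, and $\mu^l_iD^l_i$ is a negative constant.

We now choose indices $i_0=0,i_1,\dots,i_{d+1}$. Given $i_l$, the numbers $\mu^l_{i_l}D^l_{i_l+ah_l}$, for $0\le a<m$, sum to zero. So one of them differs from that negative constant. Let $i_{l+1}=i_l+ah_l$ be its index, and put
$$y_l=D^l_{i_{l+1}},\qquad\nu_l=\mu^l_{i_l}-\mu^l_{i_{l+1}} .$$
Then $\nu_ly_l\ne0$.

For $j>l$, both $i_j$ and $i_{j+1}$ are congruent to $i_{l+1}$ modulo $h_{l+1}$. By (10),
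$$\nu_jy_l=\mu^j_{i_j}D^l_{i_j}-\mu^j_{i_{j+1}}D^l_{i_{j+1}}=0 .$$
Thus $y_0,\dots,y_d$ are linearly independent in $\mathbb R^d$, a contradiction. ∎

*Proof of Lemma 8.* For $0\le a<m$ and $0\le i<q$, define
$$Y_{aq+i}(\xi)=F^i\big(u_a(\xi-i/q)\big).$$
The discrepancy $Y_{j+1}(\xi+1/q)-F(Y_j(\xi))$ is zero unless $j=aq+q-1$. In that case it equals $u_{a+1}(\xi'+1)-G(u_a(\xi'))$, where $\xi'=\xi-(q-1)/q$.

Every coordinate of these functions is pieced together from constantly many polynomials of degree at most $n$. Cut $I$ at all breakpoints, and wherever a nonconstant piece of a discrepancy equals $\pm\varepsilon$. This makes $O(n)$ cuts. So some remaining open interval $I'$ has length at least $C'n^2$, where $C'$ can be made as large as we wish.

For each $a$, the interval $I'$ contains a point at which $\xi'$ is an integer congruent to $a$ and the hypothesis applies. By the choice of cuts, all discrepancies have norm at most $\varepsilon$ throughout $I'$.

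On $I'$, the nonzero coordinates of the differences $Y_j-Y_k$ are polynomials with $O(n)$ complex roots in total. Choose a unit subinterval at distance at least $cC'n$ from these roots and from the ends of $I'$. For $\xi$ in it, replacing $\xi$ by $\xi+1/q$ multiplies each such coordinate by $1+O(1/C')$.

Let $P_j$ be the matrix of a decision rule that attains $F$ at $Y_j(\xi)$. Then
$$F(Y_k(\xi))-F(Y_j(\xi))\ge P_j\big(Y_k(\xi)-Y_j(\xi)\big).$$
For large $C'$, the points $Y_j(\xi)$ therefore satisfy (9) with $2\varepsilon$ in place of $\varepsilon$. Since $Y_{aq}(\xi)=u_a(\xi)$, Lemma 11 completes the proof. ∎

## E Proof of Lemma 9

We first choose a polynomial $M$ and an inverse polynomial $\delta$, then $R_1$, and finally $Q_2$. Call a quantity *tiny* if the choice of $Q_2$ makes it smaller than any prescribed inverse polynomial times $\bar A$. By (4), the variation of $V_1$ on $K$ is tiny.

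Fix $\sigma_*\in\Sigma$. Choose $\varphi$ with $\varphi(t+1)-\varphi(t)=c^1_{\sigma_*}(t)$, and put $e(t)=x_t-\varphi(t)$. The increments of $e$ are the vectors $f^{\sigma_*}_t$, of norm at most $\bar A$.

### E.1 Almost convexity at every scale

Let $T$ be given by Lemma 7 for $\delta$. We claim that

$$e(t+mh)-2e(t)+e(t-mh)\ge-\delta h\bar A\qquad(11)$$

whenever $h\ge1$ and the moves from time $t-Th$ to time $t+mh$ lie in $K$.

Put $t_j=t+jh$. Let $P_k$ be the linear part of the composition of the $h$ moves from $t_k$ to $t_{k+1}$. Compare these moves with those starting at $t_j$. Greediness gives

$$x_{t_{j+1}}-x_{t_{k+1}}\ge P_k(x_{t_j}-x_{t_k})-h\theta .\qquad(12)$$

Let $\alpha=\sup_K\|V_2\|$. By (2), $c^2_\sigma(u+1)=P_\sigma c^2_\sigma(u)+O(\eta^2\bar A)$ for every $\sigma\in\Sigma$. Apply this along the $h$ words that make up $P_k$, paying $\alpha$ at each change of word. We obtain
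$$c^2_{\sigma_*}(u+h)=P_kc^2_{\sigma_*}(u)+O(R_1N\alpha+h\eta^2\bar A).$$
Also, by (2), the second difference of $\varphi$ at $u$ is $c^2_{\sigma_*}(u)+O(\eta\bar A)$.

It follows that the sequence $j\mapsto\varphi(t_{j+1})-P_k\varphi(t_j)$ has second differences $O(h^2(R_1N\alpha+\eta\bar A))$. Since $h\le|K|$, this sequence is affine in $j$ up to $h$ times a tiny error. Subtracting it from (12) shows that $e_j=e(t_j)/(h\bar A)$ satisfies the hypothesis of Lemma 7. This proves (11).

### E.2 A group of rounds with almost periodic velocity

Put $n=\lceil(g+4)b\rceil$. Let $T_1\ge2m$ be an integer at least as large as the length $Cn^3$ in Lemma 8. A *group* is $T_1$ consecutive rounds, and a *stretch* is $M+1$ consecutive groups.

Choose $R_1$ so that $K$ consists of $CTb$ stretches. Then some stretch $K'$ is preceded in $K$ by at least $T|K'|$ moves. Otherwise every stretch would multiply the elapsed length by more than $1+1/T$, and $|K|$ would exceed $B$. So (11) holds whenever both times $t\pm mh$ lie in $K'$.

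Consider one coordinate $y_j=e(t+jm)(s)$, for $0\le j\le k$, inside $K'$. Subtract an affine function so that $y_0=y_k=0$. For $j\le k/2$, inequality (11) gives
$$2y_j\le y_{2j}+\delta j\bar A,$$
and the symmetric bound holds at the other end. Applying these bounds at a maximizer gives $\max_jy_j\le\delta k\bar A/2$. Applying them along $j=1,2,4,\dots$ then gives $y_1,y_{k-1}\le\delta(1+b)\bar A$. So the last increment of $y$ is at least its first increment minus $O(\delta b\bar A)$.

Thus the averaged velocity $\tilde v(t)=(e(t+m)-e(t))/m$ is nondecreasing on each residue class modulo $m$, up to a total error of $O(\delta b\bar A)$. Its norm is at most $\bar A$. Summing its ranges over the first $M$ groups of $K'$, we find a group $J$ on which $\tilde v$ varies by at most
$$\varepsilon_1=C(1/M+\delta b)\bar A$$
in every residue class. We choose $Q_2$ so that all tiny quantities are below $\varepsilon_1$.

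### E.3 Removing the period

Let $I$ be a time interval spanned by $T_1$ moves of $J$, starting at $t_1$. On $I$, the vector $e(t)$ is within $O(T_1\varepsilon_1)$ of $\ell_{t\bmod m}(t)$. Here $\ell_a$ is affine, and its slope is a value of $\tilde v$ on the residue class $a$ in $J$.

By (2),
$$c^1_{\sigma_*}(t_1+i)=(\mathrm{Id}+L_{\sigma_*})^ic^1_{\sigma_*}(t_1)+O(T_1\eta\bar A).$$
We have $T_1\eta\le1/2$. Truncating the binomial expansion after $n$ terms and summing over $i$ therefore costs $O(T_1B^22^{-n})\le\theta$. So on $I$, the function $\varphi$ is within a tiny error of a polynomial curve $\psi$ of degree at most $n$.

The curves $u_a=\psi+\ell_a$ thus satisfy the hypothesis of Lemma 8 with $\varepsilon=O(T_1\varepsilon_1)$. Their differences $\ell_a-\ell_0$ are affine and are $O(\varepsilon)$ on a unit interval. Hence they are $O(T_1\varepsilon)$ on all of $I$.

It follows that the increments $f_t^{\sigma_*}$ of $e$ on $I$ are within $O(T_1^2\varepsilon_1)$ of the slope of $\ell_0$. This slope varies by at most $\varepsilon_1$ as $I$ ranges over $J$. The variation of $V_1$ is tiny, so every $f^\sigma$, for $\sigma\in\Sigma$, varies on $J$ by at most
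$$\varepsilon_2=O(T_1^2\varepsilon_1).$$

### E.4 Using a word twice

Fix $\sigma\in\Sigma$. It is used at some move $t$ in the first round of $J$, and at some move $t'$ in the third round. So $t'-t\ge\tau/Q$, and
$$w_{t'}-w_t=(P_\sigma-\mathrm{Id})\sum_{t\le u<t'}w_u .$$
Apply $\mathrm{Id}-\Pi_\sigma$ to obtain
$$f^\sigma_{t'}-f^\sigma_t=(P_\sigma-\mathrm{Id})\sum_{t\le u<t'}(\mathrm{Id}-\Pi_\sigma)f^\sigma_u .$$
By Lemma 6, the sum has norm $O(\tau\varepsilon_2)$. Each of its terms is $f^\sigma_t+O(\varepsilon_2)$, because $f^\sigma_t\in\ker\Pi_\sigma$. Dividing by $t'-t$ gives $\|f_t^\sigma\|=O(Q\varepsilon_2)$.

The same bound then holds throughout $J$, for every $\sigma\in\Sigma$. Since $A(u)\le3\max_\sigma\|f^\sigma_u\|$, we conclude that on $J$
$$A=O\big(QT_1^2(1/M+\delta b)\big)\bar A .$$
The polynomials $Q$ and $T_1$ do not depend on $M$ or $\delta$. Suitable polynomial choices of $M$ and $1/\delta$ therefore make this at most $\bar A/Q_1$. ∎
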